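\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Mark}{\mathrm{Mark}}

\title{The Query Complexity of Symmetric Cake-Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cake-cutting algorithm is called symmetric if reordering the agents does
not change the value that any of them receives. Without symmetry, the
deterministic query complexity of proportional division among $n$ agents is
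$\Theta(n\log n)$. With symmetry, the best known algorithms ask $O(n^3)$
queries, and it was not known whether symmetry has any asymptotic cost.

We prove that the query complexity of symmetric proportional cake-cutting is
$\Theta(n^2)$. The lower bound uses a counting argument from the theory of
evasive properties. For algorithms that cut only at points marked by the
agents, it holds even with no fairness requirement besides symmetry.

We also show that every envy-free algorithm can be made symmetric with $n$
times as many queries, in place of the known factor $n!$. This gives a
symmetric envy-free algorithm with polynomially many queries. Finally, we
show that proportionality with equal treatment of identical agents needs only
$O(n\log n)$ queries.
\end{abstract}

\section{Introduction}
Let the interval $[0,1]$ represent a cake to be divided among $n\geq 2$
agents. Agent $i$ has a \emph{valuation} $V_i$, which is a nonatomic
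probability measure on the cake. The list $(V_1,\ldots,V_n)$ is a
\emph{profile}. An algorithm learns about the profile through the queries of
Robertson and Webb \cite{RW}:
\begin{itemize}
\item $\Eval_i(x,y)$ returns $V_i([x,y])$.
\item $\Cut_i(x,t)$ returns the smallest $y\geq x$ with $V_i([x,y])=t$, or
$\infty$ if there is no such $y$.
\end{itemize}
It then outputs a partition of the \emph{entire} cake into pieces
$Z_1,\ldots,Z_n$, each a finite union of intervals. We disregard finite sets
of points. A point of $(0,1)$ at which the owner changes is a \emph{cut}.

All algorithms in this paper are deterministic. Each query, and the output,
may be an arbitrary function of the preceding answers. An algorithm is
\emph{proportional} if always $V_i(Z_i)\geq 1/n$ for all $i$, and
\emph{envy-free} if always $V_i(Z_i)\geq V_i(Z_j)$ for all $i,j$.

\begin{definition}[\cite{MO,Cheze}]
An algorithm is \emph{symmetric} if, for every profile, every permutation
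$\sigma$ of $[n]$ and every $i\in[n]$, the value received by agent $i$ on the
profile $(V_{\sigma(1)},\ldots,V_{\sigma(n)})$ equals the value received by
agent $\sigma(i)$ on the profile $(V_1,\ldots,V_n)$.
\end{definition}

Cut-and-choose is not symmetric, since the chooser may get more than the
cutter. For two agents this is easy to repair. Both mark their halfway point,
the cake is cut midway between the marks, and each takes the side containing
her mark. If the marks coincide, either assignment gives both of them $1/2$.

With many agents, ties are the difficulty. A fast algorithm, such as that of
Even and Paz \cite{EP}, sends agents who have answered alike to different
parts of the cake, and asks them different questions from then on. Whether it
ever notices a difference between them depends on who was sent where.

Manabe and Okamoto \cite{MO} introduced symmetric algorithms for a small
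number of agents. Ch\`eze \cite{Cheze} gave a symmetric proportional
algorithm for every $n$, with $O(n^3)$ queries but possibly exponential
computation. Aigner-Horev and Segal-Halevi \cite{AS} made the computation
polynomial by means of minimum-cost envy-free matchings. The best lower bound
we know of is $\Omega(n\log n)$, which applies to all proportional algorithms
\cite{EdP,CF} and is attained without symmetry \cite{EP}. This leaves the
following questions.
\begin{itemize}
\item Does symmetry make proportional division harder, and by how much?
\item Can an envy-free algorithm be made symmetric at a polynomial cost?
\end{itemize}

\subsection{The cost of symmetry}
Our main result is a quadratic lower bound.

\begin{theorem}\label{thm:lower}
Let $p\leq n$ be a prime. Consider a symmetric algorithm for $n$ agents that
asks at most $T$ queries on every profile.

(a) If the algorithm is proportional, then $T\geq p(p-1)/2$.

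(b) If the algorithm always makes at most $K$ cuts, then
$T+K\geq p(p-1)/2$, whether or not it is proportional.
\end{theorem}

For the largest prime $p\leq n$, the bound is $(1/2-o(1))n^2$. It holds
already for valuations with positive piecewise-constant densities. Under the
common convention that every cut must have been returned by a $\Cut$ query,
we have $K\leq T$. Part (b) then says that symmetry alone requires
$\Omega(n^2)$ queries. The theorem is proved in Section \ref{sec:lower}.

Both parts are tight up to a constant factor.

\begin{theorem}\label{thm:upper}
There is a symmetric proportional algorithm that asks at most
$\frac43n^2+2n$ queries and makes fewer than $2n$ cuts.
\end{theorem}

\begin{corollary}
The query complexity of symmetric proportional cake-cutting is $\Theta(n^2)$.
\end{corollary}

\subsection{Stronger and weaker requirements}
Ch\`eze \cite{Cheze} makes an envy-free algorithm symmetric by running it on
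all $n!$ orders of the agents, and asks whether this is necessary. The tool
behind Theorem \ref{thm:upper} shows that one simulated run is enough.

\begin{theorem}\label{thm:ef}
If there is an envy-free algorithm for $n$ agents with at most $T$ queries,
then there is a symmetric envy-free algorithm with at most $nT$ queries.
\end{theorem}

Aziz \cite{Aziz} recently gave a deterministic envy-free algorithm with
polynomially many queries. Hence, a symmetric one exists too. Theorems
\ref{thm:upper} and \ref{thm:ef} are proved in Section \ref{sec:upper}.

An algorithm is \emph{aristotelian} if agents with the same valuation always
receive the same value. Every symmetric algorithm is aristotelian, because
exchanging two such agents does not change the profile. Ch\`eze \cite{Cheze}
gave an aristotelian proportional algorithm with $O(n^3)$ queries. In Section
\ref{sec:aristo} we show that this weaker requirement has no asymptotic cost.

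\begin{theorem}\label{thm:aristo}
There is an aristotelian proportional algorithm that asks $O(n\log n)$
queries.
\end{theorem}

Section \ref{sec:future} lists the questions that we do not settle, and
Appendix \ref{sec:related} describes the origins of our techniques.

\section{Symmetric algorithms and evasiveness}\label{sec:lower}
This section proves Theorem \ref{thm:lower}. Call a run of an algorithm
\emph{exact} if every agent receives a value of exactly $1/n$. For a
symmetric algorithm, exactness does not depend on the order of the agents. We
build a finite family of profiles, encoded by matrices, on which each query
reads one matrix entry. We show that every exact run must find a zero in many
columns. We then show, by counting modulo $p$, that some exact run reads the
whole of every column in which it finds a zero.

\subsection{Point queries}
Let $F_i(x):=V_i([0,x])$. In this section we consider only profiles in which
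each $F_i$ is a piecewise-linear increasing bijection of $[0,1]$.

A \emph{point query} to agent $i$ with \emph{argument} $z\in(0,1)$ asks for
$F_i(z)$ or for $F_i^{-1}(z)$. In both cases it yields one point
$(x,F_i(x))$ on the graph of $F_i$, and we say that $x$ becomes \emph{known
for $i$}. The sequence of queries and answers in a run is its
\emph{transcript}. Every $\Eval$ or $\Cut$ query can be replaced by at most
two point queries, as the values at $0$ and $1$ are known in advance.

\begin{definition}
An algorithm using point queries is \emph{explicit} if, in each of its exact
runs, every cut is known for both agents whose pieces meet at that cut.
\end{definition}

\begin{lemma}\label{lem:explicit}
Every proportional algorithm using point queries is explicit.
\end{lemma}
\begin{proof}
Suppose that, in an exact run, a cut $x$ is an endpoint of $Z_i$ and is not
known for $i$. Choose a small interval around $x$ that contains no other cut
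and no point known for $i$. Modify $F_i$ inside this interval, keeping it
increasing and piecewise-linear: lower $F_i(x)$ if $Z_i$ lies to the left of
$x$, and raise it otherwise. All answers remain the same, so the output
remains the same. But now $V_i(Z_i)<1/n$, a contradiction.
\end{proof}

\subsection{Cells and patterns}
Fix a prime $p\leq n$ and an algorithm $A$ that asks at most $Q$ point
queries on every profile.

A \emph{cell system} consists of pairwise-disjoint closed intervals
$I_1,\ldots,I_m\subset(0,1)$, called \emph{cells}, of total length less than
$1/n$. Each cell $I_c$ is equipped with $p$ piecewise-linear increasing
bijections
\[
g_{c,0},\ g_{c,1},\ \ldots,\ g_{c,p-1}\colon\ I_c\to I_c,
\]
where $g_{c,0}$ is the identity.

\begin{definition}
A \emph{pattern} is a $p\times m$ matrix $M$ with entries in
$\{0,1,\ldots,p-1\}$, in which no nonzero symbol appears twice in the same
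column. The \emph{profile of $M$} is defined as follows. For $i\leq p$, the
function $F_i$ equals $g_{c,M_{ic}}$ on each cell $I_c$, and equals the
identity outside the cells. For $i>p$, the function $F_i$ is the identity.
\end{definition}

It is convenient to write $M_{ic}:=0$ for $i>p$. The \emph{run on $M$} is the
run of $A$ on the profile of $M$. The following lemma provides a cell system
in which $A$ cannot find any agreement between different maps of a cell, nor
any cancellation among their differences.

\begin{lemma}\label{lem:cells}
There are a cell system and finite sets $D_{c,s}$ in the interior of $I_c$,
for $c\in[m]$ and $s\in[p-1]$, with the following properties, where
$D_{c,0}:=I_c$.

(a) In the run on any pattern, the argument $z$ of every query lies in the
interior of some cell $I_c$. If the query asks for $F_i(z)$, then
$z\in D_{c,s}$ for all $s$. If it asks for $F_i^{-1}(z)$, then
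$g_{c,s}^{-1}(z)\in D_{c,s}$ for all $s$.

(b) Let $x_1,\ldots,x_k$ be distinct points, where $k\geq1$. Suppose that,
for each $j$, we have $x_j\in D_{c_j,s_j}\cap D_{c_j,t_j}$ and
$s_j\neq t_j$. Then
\begin{equation}\label{eq:generic}
\sum_{j=1}^k\bigl(g_{c_j,s_j}(x_j)-g_{c_j,t_j}(x_j)\bigr)\neq 0.
\end{equation}
\end{lemma}

\begin{proof}
We construct the system gradually, starting with no cells. Throughout the
construction, the cells are disjoint closed subintervals of $(0,1)$ of total
length less than $1/n$. For $s\neq0$, the map $g_{c,s}$ is defined only on
the current finite set $D_{c,s}$. It is strictly increasing, and its domain
and range lie in the interior of $I_c$. Property (b) is kept as an invariant.
It involves only finitely many sums, since at least one of $s_j,t_j$ is
nonzero.

\textbf{Preparing a query.} Consider a query with argument $z$. If $z$ lies
in no cell, create a short cell around it. If $z$ is an endpoint of a cell,
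enlarge that cell slightly. Both operations can be done while keeping the
cells disjoint and their total length below $1/n$. Now $z$ is interior to a
cell $I_c$. We treat $s=1,\ldots,p-1$ in turn.
\begin{itemize}
\item Suppose the query asks for $F_i(z)$, and $z\notin D_{c,s}$. The values
$y$ interior to $I_c$ for which setting $g_{c,s}(z):=y$ keeps the map
strictly increasing form a non-empty open interval. Each new sum
\eqref{eq:generic} contains $y$ exactly once, with coefficient $\pm1$, and
its other terms are already fixed. So only finitely many choices of $y$
violate (b). Make any other choice, and add $z$ to $D_{c,s}$.
\item Suppose the query asks for $F_i^{-1}(z)$, and $z$ is not in the range
of $g_{c,s}$. The points $x$ interior to $I_c$ for which setting
$g_{c,s}(x):=z$ keeps the map strictly increasing form a non-empty open
interval. Exclude the finitely many points of
$D_{c,1}\cup\cdots\cup D_{c,p-1}$. For any remaining $x$, each new sum
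\eqref{eq:generic} consists of $\pm(z-x)$ and of terms already fixed. Again
only finitely many choices violate (b). Make any other choice, and add $x$ to
$D_{c,s}$.
\end{itemize}
Each of the $p$ maps of $I_c$ now provides an answer to the query. Later
steps do not change these answers.

\textbf{Preparing all runs.} Start with a list containing the empty
transcript, and repeat the following $Q$ times. For each transcript in the
list after which $A$ asks a query, prepare that query, and replace the
transcript by its extensions with the $p$ answers. Drop the transcripts on
which $A$ halts or is undefined. The list remains finite, so only finitely
many queries are prepared.

Finally, extend each $g_{c,s}$ to $I_c$ by fixing the endpoints of $I_c$ and
interpolating linearly. On the profile of a pattern, a prepared query
receives one of its $p$ prepared answers. By induction along the run, every
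query in the run has been prepared. This proves (a).
\end{proof}

Fix a cell system as in Lemma \ref{lem:cells}. Consider a query to agent $i$
in the run on a pattern $M$, with argument in $I_c$. Its answer depends only
on $M_{ic}$. Moreover, different symbols give different answers: otherwise
two maps would pass through the same point $(x,y)$ with
$x\in D_{c,s}\cap D_{c,t}$, contradicting (b) with $k=1$. If $i\leq p$, we say
that the query \emph{reads} the entry $(i,c)$. By induction along the run:
\begin{equation}\label{eq:class}
\parbox{0.8\textwidth}{A pattern $M'$ has the same transcript as $M$ if and
only if it agrees with $M$ on all entries read in the run on $M$.}
\end{equation}

\subsection{Exact patterns}
Call a pattern \emph{exact} if the run on it is exact.

\begin{lemma}\label{lem:exact}
Suppose $A$ is explicit, and let $M$ be an exact pattern. Then:

(a) Every pattern with the same transcript as $M$ is exact.

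(b) In at least $p-1$ columns, the run on $M$ reads an entry equal to $0$.
\end{lemma}

\begin{proof}
\textbf{Part (a).} The transcript determines the pieces. Since $A$ is
explicit, it also determines $F_i$ at every endpoint of $Z_i$, and hence the
value $V_i(Z_i)$.

\textbf{Part (b).} Let $x_1<\cdots<x_k$ be the cuts. Let $\ell_j\neq r_j$ be
the owners of the cake immediately to the left and to the right of $x_j$.
Adding up the values of all the intervals gives
\[
1=\sum_{i=1}^n V_i(Z_i)
 =1+\sum_{j=1}^k\bigl(F_{\ell_j}(x_j)-F_{r_j}(x_j)\bigr).
\]
The point $x_j$ is known for $\ell_j$ and for $r_j$. By Lemma
\ref{lem:cells}(a), it is interior to a cell $I_{c_j}$, and it belongs to
$D_{c_j,s_j}\cap D_{c_j,t_j}$, where $s_j:=M_{\ell_j c_j}$ and
$t_j:=M_{r_j c_j}$. By the definition of a pattern, either $s_j=t_j=0$ or
$s_j\neq t_j$. Terms of the first kind vanish. If there were a term of the
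second kind, the sum would be nonzero by Lemma \ref{lem:cells}(b). Hence
$s_j=t_j=0$ for all $j$.

It follows that $F_i(x)=x$ at every endpoint $x$ of $Z_i$, so $Z_i$ has
length $1/n$. This exceeds the total length of the cells. Therefore, for each
$i\leq p$, some maximal interval $J_i$ of $Z_i$ is not contained in a cell.

At least $p-1$ of the intervals $J_1,\ldots,J_p$ have a cut as their right
endpoint. For such a $J_i$, let $I_c$ be the cell whose interior contains
this cut. The cut is known for $i$, so the entry $(i,c)$ was read, and we
have shown that it equals $0$. Since $J_i\not\subseteq I_c$, the left
endpoint of $I_c$ is interior to $J_i$. The intervals $J_i$ have disjoint
interiors, so different agents yield different columns $c$.
\end{proof}

\subsection{Counting modulo $p$}
The next lemma is the only place where symmetry is used.

\begin{lemma}\label{lem:count}
If $A$ is explicit and symmetric, then $Q\geq p(p-1)$.
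\end{lemma}

\begin{proof}
Give a column with $j$ nonzero entries the integer weight
\[
(-1)^j\,(p-1-j)!.
\]
This is well-defined, since there are only $p-1$ nonzero symbols and none is
repeated. Let $w(M)$ be the product of the weights of the columns of $M$, and
let
\[
W:=\sum_{M\text{ exact}} w(M).
\]
We evaluate $W$ in two ways.

\textbf{Grouping by rotations.} Rotating the rows of a pattern cyclically
preserves its weight. It permutes the valuations of the first $p$ agents, so
by symmetry it also preserves exactness. A nonzero symbol occurs just once in
its column, so the $p$ rotations of a nonzero pattern are all different.
Thus, the nonzero patterns contribute a multiple of $p$ to $W$.

In the profile of the zero pattern, all agents have the uniform valuation.
Their values add up to $1$ and are equal by symmetry, so the zero pattern is
exact. Therefore,
\[
W\equiv\bigl((p-1)!\bigr)^m\not\equiv 0\pmod p,
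\]
and in particular $W\neq 0$.

\textbf{Grouping by transcripts.} By Lemma \ref{lem:exact}(a), the set of
exact patterns is a disjoint union of classes, each consisting of all
patterns with a given transcript. Since $W\neq0$, one of these classes has a
nonzero total weight. Fix such a class.

By \eqref{eq:class}, its members are obtained by filling in the unread
entries. The only restriction is that no nonzero symbol is repeated within a
column. So the total weight of the class is a product over the columns, in
which each factor is the total weight of the completions of one column. None
of these factors is zero.

Consider a column in which a $0$ was read. Suppose that $j$ nonzero entries
were read in it, and that $u$ of its entries are unread. Then $j+u\leq p-1$,
so at least $u$ nonzero symbols are still available. For each
$h\in\{0,\ldots,u\}$, the number of completions with $h$ additional nonzero
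entries is $\binom uh\frac{(p-1-j)!}{(p-1-j-h)!}$. The factor of this column
is therefore
\begin{multline*}
\sum_{h=0}^{u}\binom uh\frac{(p-1-j)!}{(p-1-j-h)!}
   \cdot(-1)^{j+h}(p-1-j-h)!\\
=(-1)^j(p-1-j)!\sum_{h=0}^{u}(-1)^h\binom uh .
\end{multline*}
This is zero unless $u=0$.

Hence, the run reads all $p$ entries of every column in which it reads a $0$.
By Lemma \ref{lem:exact}(b), there are at least $p-1$ such columns. Each
query reads at most one entry, so $Q\geq p(p-1)$.
\end{proof}

\begin{example}
Let $p=3$, and suppose that a run reads a single entry of some column and
finds a $0$. The other two entries may be $(0,0)$, with weight $2$; or one of
$(0,1),(0,2),(1,0),(2,0)$, with weight $-1$ each; or one of $(1,2),(2,1)$,
with weight $1$ each. These weights cancel, so the run contributes nothing
to $W$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Replace each query of the given algorithm by at most two point queries. The
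output is unchanged, so the new algorithm is symmetric.

\textbf{Part (a).} The new algorithm is explicit by Lemma
\ref{lem:explicit}. Lemma \ref{lem:count} gives $2T\geq p(p-1)$.

\textbf{Part (b).} Before returning the output, ask for $F_i(x)$ for every
cut $x$ and each of the two agents $i$ whose pieces meet at $x$. This adds at
most $2K$ point queries and makes the algorithm explicit. Lemma
\ref{lem:count} gives $2T+2K\geq p(p-1)$.
\end{proof}

\begin{remark}
Theorem \ref{thm:lower} also holds for a divisible chore, where
proportionality means $V_i(Z_i)\leq 1/n$. The only change is the direction in
which $F_i(x)$ is moved in Lemma \ref{lem:explicit}.
\end{remark}

\section{Algorithms for symmetric cake-cutting}\label{sec:upper}
This section proves Theorems \ref{thm:ef} and \ref{thm:upper}. Both proofs
run an asymmetric algorithm, but decide which agent plays which role only
after the run is over.

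\subsection{Broadcast simulation}
To \emph{broadcast} a query is to put it to all agents. The \emph{record} of
an agent is the sequence of her answers to the broadcasts so far.

Let $B$ be an algorithm. We call its participants \emph{seats}, to
distinguish them from the real agents. The \emph{broadcast simulation} of $B$
proceeds as follows. Whenever $B$ puts a query to seat $i$, broadcast the
query, sort the records lexicographically, and return to $B$ the last entry
of the $i$-th record. When $B$ halts, choose any \emph{sorted seating}, that
is, a bijection from seats to agents that lists the records in lexicographic
order. Give each agent the piece of her seat.

\begin{lemma}\label{lem:broadcast}
In the broadcast simulation of $B$:

(a) The broadcast queries, the sorted list of records, and the pieces of the
seats do not depend on the order of the agents.

(b) For every sorted seating, the simulated run is the run of $B$ on the
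valuations listed according to that seating.
\end{lemma}
\begin{proof}
\textbf{Part (a).} Given the queries so far, the sorted list depends only on
the multiset of valuations. It determines the answer returned to $B$, and
hence the next query or the output. The claim follows by induction.

\textbf{Part (b).} A lexicographically sorted list remains sorted when all
its sequences are truncated to the same length. So, for every $r$, the $i$-th
record after $r$ broadcasts is a prefix of the $i$-th final record. Thus,
every answer attributed to seat $i$ is the true answer of the agent who is
finally placed in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ef}]
Let $B$ be envy-free. Its broadcast simulation asks at most $nT$ queries. By
Lemma \ref{lem:broadcast}(b), the resulting allocation is envy-free. So an
agent with valuation $V$ receives the value $\max_j V(Z_j)$, where
$Z_1,\ldots,Z_n$ are the pieces of the seats. By Lemma
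\ref{lem:broadcast}(a), this value does not depend on the order of the
agents.
\end{proof}

\subsection{A quadratic proportional algorithm}
In a proportional allocation, two agents with the same record may care which
of them gets which seat. We avoid this by first giving everyone exactly her
due, and then dealing with the surplus separately.

Suppose a set $N$ of $k$ agents is to divide the interval $[x,1]$. Let
$t_i:=V_i([x,1])/k$, and let $\Mark(y)$ be the query that agent $i$ answers
by $\Cut_i(y,t_i)$. The answer depends only on her valuation, so Lemma
\ref{lem:broadcast} applies to these queries too.

Consider the following \emph{sweep}, a form of the Banach--Knaster procedure
\cite{Steinhaus}. Let $y_0:=x$. For $j=1,\ldots,k$, put $\Mark(y_{j-1})$ to
all seats that have no piece yet. Let $y_j$ be the smallest answer, and give
$[y_{j-1},y_j]$ to the first seat that returned it. An agent $i$ who is still
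waiting values each allocated piece at most $t_i$, so her next mark is
finite. Each agent $i$ thus receives exactly $t_i$, and $[y_k,1]$ is left
over.

All queries in one step of the sweep are the same, so a single broadcast
answers all of them. Agents whose seats already have a piece answer the
broadcast as well, possibly by $\infty$.

\begin{algorithm}[t]
\caption{Symmetric proportional division}\label{alg:sym}
\begin{algorithmic}[1]
\REQUIRE An interval $[x,1]$ and a set $N$ of $k\geq1$ agents.
\ENSURE A division of $[x,1]$ among $N$.
\STATE For each $i\in N$, compute $t_i:=\Eval_i(x,1)/k$.
\STATE Run the broadcast simulation of the sweep among $N$, starting with
empty records. Let $[y_k,1]$ be the leftover.
\STATE If all records are equal, attach the leftover to the last piece and
stop.
\STATE Otherwise, group the agents by their records. Let $N'$ be a smallest
group, breaking ties by the lexicographic order of the records.
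\STATE Recursively divide $[y_k,1]$ among $N'$. These agents keep the pieces
they already hold.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Run Algorithm \ref{alg:sym} with $x=0$ and $N=[n]$. By Lemma
\ref{lem:broadcast}(b), step 2 gives each participating agent $i$ exactly
$t_i$. In the first call $t_i=1/n$, so the algorithm is proportional.

Suppose all records are equal in step 3. Then every $i\in N$ answered $y_j$
to $\Mark(y_{j-1})$ for all $j$. So she values $[x,y_k]$ at
$kt_i=V_i([x,1])$, and the leftover is worth $0$ to her. Hence, the total
value of an agent is the sum of her numbers $t_i$ over the calls in which she
participates.

By Lemma \ref{lem:broadcast}(a), the point $y_k$ and the record that defines
$N'$ do not depend on the order of the agents. Given the broadcast queries,
the record of an agent depends only on her valuation. By induction, neither
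the intervals of the calls nor the calls in which a given agent participates
depend on the order. Therefore, the algorithm is symmetric.

A call with $k$ agents asks $k+k^2$ queries and allocates $k$ intervals. In
step 4 there are at least two groups, so $|N'|\leq k/2$. The total number of
queries is at most
\[
\sum_{r\geq0}\Bigl(\frac{n^2}{4^r}+\frac{n}{2^r}\Bigr)=\frac43n^2+2n,
\]
and the total number of intervals is less than $2n$.
\end{proof}

\section{Equal treatment of identical agents}\label{sec:aristo}
This section proves Theorem \ref{thm:aristo}. An aristotelian algorithm may
choose the recipients of the surplus in a way that depends on the order, as
long as it does not separate identical agents. This takes only one broadcast
per call.

We use the algorithm of Even and Paz \cite{EP}. Given an interval and $k$
agents, it asks $O(k\log k)$ queries, and gives each agent a single
subinterval worth at least $1/k$ of her value for the interval.

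\begin{algorithm}[t]
\caption{Aristotelian proportional division}\label{alg:aristo}
\begin{algorithmic}[1]
\REQUIRE An interval $[x,1]$ and a set $N$ of $k\geq1$ agents.
\ENSURE A division of $[x,1]$ among $N$.
\STATE For each $i\in N$, compute $t_i:=\Eval_i(x,1)/k$.
\STATE Compute an Even--Paz division of $[x,1]$. Let $a_1,\ldots,a_k$ be the
owners of its intervals, from left to right.
\STATE Let $y_0:=x$. For $j=1,\ldots,k$, let $y_j$ be the answer of $a_j$ to
$\Mark(y_{j-1})$, and give her $[y_{j-1},y_j]$.
\STATE Put $\Mark(y_{j-1})$ to $a_1$ for every $j\in[k]$. If her answer is
always $y_j$, give her $[y_k,1]$ and stop.
\STATE Otherwise, pick a $j$ for which her answer is not $y_j$. Broadcast
$\Mark(y_{j-1})$ to $N$, and group the agents by their answers.
\STATE Recursively divide $[y_k,1]$ among a smallest group.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:aristo}]
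Run Algorithm \ref{alg:aristo} with $x=0$ and $N=[n]$. Let
$x=e_0\leq\cdots\leq e_k=1$ be the endpoints found in step 2. If
$y_{j-1}\leq e_{j-1}$, then $a_j$ values $[y_{j-1},e_j]$ at least $t_{a_j}$,
so $y_j\leq e_j$. By induction, all marks in step 3 are finite. Each
participating agent $i$ receives exactly $t_i$, so the first call already
ensures proportionality.

If the algorithm stops in step 4, then the leftover is worth $0$ to $a_1$.
So, as before, the total value of an agent is the sum of her numbers $t_i$
over the calls in which she participates. Agents with the same valuation give
the same answer in step 5. They participate in the same calls, and hence
receive the same value.

In step 5, the agents $a_1$ and $a_j$ are in different groups, so a smallest
group has at most $k/2$ members. A call with $k$ agents asks $O(k\log(2k))$
queries. The total is $O(n\log n)$.
\end{proof}

\begin{remark}
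Theorem \ref{thm:lower} relies on the entire cake being allocated. If some
cake may be discarded, one can stop Algorithm \ref{alg:aristo} after step 3
of its first call. Every agent then receives exactly $1/n$, which gives a
symmetric proportional algorithm with $O(n\log n)$ queries.
\end{remark}

\section{Extensions and open problems}\label{sec:future}

\subsection{Connected pieces}
Algorithms \ref{alg:sym} and \ref{alg:aristo} may give an agent
logarithmically many intervals. The lower bound applies to connected pieces
as a special case, but our upper bounds do not.

\begin{open}
Is there a symmetric proportional algorithm that gives each agent a single
interval and asks polynomially many queries?
\end{open}

\subsection{Envy-free division}
Theorem \ref{thm:ef} determines the query complexity of symmetric envy-free
division only up to a factor of $n$, relative to that of envy-free division.

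\begin{open}
Does symmetry increase the query complexity of envy-free cake-cutting by more
than a constant factor?
\end{open}

\subsection{Randomised queries}
Shuffling the agents makes any algorithm symmetric in distribution, but an
agent's value may then depend on luck. Suppose, instead, that random choices
may affect the queries but not the values. Fixing the random choices shows
that Theorem \ref{thm:lower} still bounds the worst-case number of queries.
It says nothing about the expected number.

\begin{open}
Can a proportional algorithm ask $o(n^2)$ queries in expectation, if the
value of each agent may depend neither on the order of the agents nor on the
random choices?
\end{open}

\appendix
\section{Related techniques}\label{sec:related}

\subsection{Lower bounds}
Lemma \ref{lem:count} follows the approach of Rivest and Vuillemin \cite{RV}
to evasive Boolean functions, in which a signed count of the accepted inputs
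is evaluated once by orbits and once by leaves of a decision tree. Their
theorem does not apply directly here. If every deviating agent used the same
map in a cell, then two deviating agents would agree there, and an exact run
would not have to find any zeros. We therefore require the nonzero symbols in
a column to be distinct. The factorial weights restore the cancellation on
this restricted set of inputs, and the weight of the zero pattern remains
coprime to $p$.

Choosing answers so as to avoid finitely many coincidences, as in Lemma
\ref{lem:cells}, is a familiar idea in impossibility proofs for cake-cutting.
See Stromquist \cite{Stromquist} for connected envy-free division, and
Procaccia and Wang \cite{PW} for equitable division. Here the choices are
made for all runs at once, since the counting argument needs one family of
profiles that is closed under rotation.

Procaccia \cite{Procaccia} proved an $\Omega(n^2)$ lower bound for envy-free
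division. It does not imply Theorem \ref{thm:lower}, as a symmetric
proportional algorithm need not be envy-free.

\subsection{Algorithms}
Lexicographic tie-breaking, and recursion on groups of agents who have
answered alike, both appear in the algorithms of Ch\`eze \cite{Cheze} and of
Aigner-Horev and Segal-Halevi \cite{AS}. Those algorithms are based on the
Lone Divider method, in which a round of $\Theta(n^2)$ queries may remove
only one agent. Algorithm \ref{alg:sym} saves a factor of $n$ because its
first call already gives every agent her proportional share. It is then free
to pass the surplus to a smallest group.

\end{document}
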